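\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D_\tau}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\dist}{\operatorname{dist}}
\let\leq=\leqslant
\let\geq=\geqslant

\title{{\bf Minimal graphs in $Nil_3$ by explicit barriers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Nelli, Sa Earp and Toubiana solved the Dirichlet problem for minimal graphs in $Nil_3$ over unbounded convex domains, with piecewise continuous data (bounded, in the case of a half-plane). We give a short proof of their theorem. Two elementary supersolutions of the form $\tau xy+f(x)+g(y)$ replace the horizontal catenoids, the Plateau problem and the Jenkins--Serrin theory used in earlier proofs. The same argument produces their Scherk type surfaces and their graphs of at least quadratic growth. We also prove non existence over non convex domains that are bounded or have $C^1$ boundary.
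\end{abstract}

\section{Introduction}

This note concerns the Dirichlet problem for minimal graphs in the Heisenberg space $Nil_3$. Our main purpose is a simpler proof, at full strength, of the existence theorem of Nelli, Sa Earp and Toubiana \cite[Theorem 4.3]{NST}. We also revisit the other theorems of that paper, in the order in which they appear there.

We begin with non convex domains. If such a domain is bounded, or has $C^1$ boundary, we find smooth data with no minimal extension (Theorems \ref{T.bounded} and \ref{T.unbounded}). This gives \cite[Theorem 3.1]{NST}, and \cite[Theorem 3.2]{NST} for $C^k$ boundaries with $k\geq1$. The latter theorem is also stated for unbounded domains with merely continuous boundary, and we do not prove that case. Our only barrier here is the rotational catenoid, used as Finn \cite{F} and Jenkins and Serrin \cite{JS1} use barriers with infinite normal derivative in $\R^3$. For exterior domains in $\R^3$, see Kutev and Tomi \cite{KT}.

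Next comes the main theorem (Theorem \ref{T.main}), whose proof is independent of Section \ref{S.non}. On a convex domain other than a half-plane, all piecewise continuous data have a minimal extension. On a half-plane, bounded data have a one-parameter family of extensions. At each jump of the data, the boundary of the graph contains exactly the expected vertical segment. The Euclidean model for this result is due to Rosenberg and Sa Earp \cite{RS}.

The proof in \cite{NST} obtains its approximating solutions and its boundary barriers from Morrey's solution of the Plateau problem, and its height estimates from the horizontal catenoids of Daniel and Hauswirth \cite{DH}. Del Prete \cite[Section 3]{DP} later treated domains in wedges and strips in general Killing submersions. His barriers come from the Jenkins--Serrin theorem of Del Prete, Manzano and Nelli \cite{DMN}.

Like Del Prete, we bound the solutions by a graph that blows up where the domain is cut off. The difference is that a supersolution is enough, and one can be written down:
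\[
\tau xy-\tfrac1a\log\sin\big(a(L-x)\big)-e^{-(1+|\tau|)y}.
\]
It handles wedges and strips at once. The form $\tau xy+f(x)+g(y)$ is known as a source of exact solutions \cite[Section 5]{Fi}, and our second barrier adapts the classical logarithmic one \cite[Chapter 14]{GT}. We also approximate the domain from inside, so that the auxiliary problems have no corners, flat sides or jumps. We then need only two standard facts, recalled in Section \ref{S.compact}: solvability on bounded smooth strictly convex domains, and interior compactness.

Lastly, changing the auxiliary data in this proof gives the existence of Scherk type surfaces and of graphs with at least quadratic growth (Theorems \ref{T.scherk} and \ref{T.wedge}).

The method leaves two questions unanswered.
\begin{itemize}
\item Does non existence hold on the complement of a convex wedge? This domain has only one concave point, and neither argument of Section \ref{S.non} applies.
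\item Can the boundedness of the data be dropped on a half-plane?
\end{itemize}

\section{$Nil_3(\tau)$ and the minimal surface equation}

\subsection{The Setting}

We regard $Nil_3(\tau)$ as $\R^3$ with the metric $dx^2+dy^2+(\tau(y\,dx-x\,dy)+dt)^2$. Here $\tau$ is any real number, and $\tau=0$ gives Euclidean space. Write $z=(x,y)$. For a $C^2$ function $u$, put
\[
P=u_x+\tau y,\quad Q=u_y-\tau x,\quad W=\sqrt{1+P^2+Q^2},\quad T_u=(P,Q)/W.
\]
The graph of $u$ is minimal, and we call $u$ a {\em solution}, when
\begin{equation}\label{eq}
\D u:=(1+Q^2)u_{xx}-2PQ\,u_{xy}+(1+P^2)u_{yy}=W^3\operatorname{div}T_u=0.
\end{equation}

Rotations about the origin preserve \eqref{eq}, and so does replacing $u$ by $u(x+a,y+b)+\tau(bx-ay)+c$. We may therefore move a domain rigidly, provided we add one fixed affine function to all the functions involved. Moreover, $-u$ solves the equation with parameter $-\tau$. Hence each upper estimate below yields a corresponding lower estimate.

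\begin{definition}
Let $\Omega\subset\R^2$ be a domain, that is, a connected open set. A function $\varphi$ on $\partial\Omega$ is {\em piecewise continuous} if it is continuous off a discrete set $Z$ and has finite one-sided limits at the points of $Z$. A {\em minimal extension} of $\varphi$ is a continuous function on $\ov\Omega\setminus Z$ that is a solution in $\Omega$ and equals $\varphi$ on $\partial\Omega\setminus Z$.
\end{definition}

We use the maximum principle in the following classical form (compare \cite{JS}).

\medskip\noindent{\bf Maximum Principle.} {\em Let $U$ be bounded and open, let $E\subset\partial U$ be finite, and let $\D w\leq0\leq\D u$ in $U$. If $\limsup(u-w)\leq0$ at every point of $\partial U\setminus E$, then $u\leq w$ in $U$.}

\begin{proof}
Fix $\varepsilon>0$ and let $\chi=\min\{(u-w-\varepsilon)^+,1\}$. Let $\eta$ be a cutoff equal to $0$ within distance $r$ of $E$ and to $1$ beyond distance $2r$, with $|\nabla\eta|\leq1/r$. Then $\eta\chi$ has compact support in $U$. Testing $\operatorname{div}(T_u-T_w)\geq0$ against it gives
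\[
\int\eta\,\nabla\chi\cdot(T_u-T_w)\leq2\int|\nabla\eta|=O(r).
\]
By strict convexity of $\xi\mapsto\sqrt{1+|\xi|^2}$, the product $\nabla\chi\cdot(T_u-T_w)$ is positive almost everywhere on $\{\nabla\chi\neq0\}$. Letting $r\to0$ shows that $\chi$ is locally constant. As it vanishes near $\partial U\setminus E$, it is zero.
\end{proof}

\subsection{Examples}

\begin{enumerate}
\item Affine functions are solutions, and so is $\tau xy$.

\item Let $w=\tau xy+f(x)+g(y)$ with $g'\geq0$. Then $P=f'+2\tau y$ and $Q=g'$, so
$\D w=(1+g'^2)f''-2\tau Pg'+(1+P^2)g''$. Since $2|P|\leq1+P^2$, we obtain
\begin{equation}\label{key}
\D w\leq(1+g'^2)\,f''+(1+P^2)\,\big(g''+|\tau|g'\big).
\end{equation}

\item A function $h(r)$ of $r=|z|$ is a solution when $rh'/\sqrt{1+\tau^2r^2+h'^2}$ is constant. This gives the {\em vertical catenoids} $\pm h_\rho$, defined for $r\geq\rho>0$ by
\[
h_\rho(r)=\int_\rho^r\frac{\rho\sqrt{1+\tau^2s^2}}{\sqrt{s^2-\rho^2}}\,ds.
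\]
We have $h_\rho'(\rho+)=+\infty$. Also $0\leq h_\rho(r)\leq r\sqrt{1+\tau^2r^2}$, because $\rho\operatorname{arccosh}(r/\rho)\leq r$.
\end{enumerate}

\section{Non existence Results in $Nil_3(\tau)$}\label{S.non}

Let $V$ be an open set. We call $p\in V\setminus\Omega$ a {\em $V$-concave point} of $\Omega$ if $p$ lies on the boundary of a closed disc $D$ containing $V\setminus\Omega$. In that case $V\setminus D\subset\Omega$, so $p\in\partial\Omega$. The first lemma is a variant of Tietze's local criterion for convexity (see \cite{V}).

\begin{lemma}\label{L.concave}
A non convex domain $\Omega$ has a $V$-concave point for some open triangle $V$. If $\partial\Omega$ is $C^1$, it has uncountably many for the same $V$.
\end{lemma}

\begin{proof}
There are segments $[a,b],[b,c]\subset\Omega$ and a point $m\in[a,c]\setminus\Omega$. Otherwise every polygonal path in $\Omega$ could be shortened to a segment, and $\Omega$ would be convex. Prolong the two segments slightly beyond $a$ and $c$, inside $\Omega$, and keep the same names. Now $m$ lies in the open triangle $V$ with vertices $a,b,c$.

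Let $O$ be the open set of points $o$ with $|o-m|>\max\{|o-a|,|o-c|\}$. It is not empty: move $o$ far along a normal to $[a,c]$, on the side opposite to $m$. For $o\in O$, let $p$ be a point of $\ov V\setminus\Omega$ farthest from $o$. It lies on none of the three sides, so it is $V$-concave, with a disc centred at $o$.

If $\partial\Omega$ is $C^1$, then $o$ lies on the normal line at $p$. Countably many lines cannot cover $O$.
\end{proof}

\begin{lemma}\label{L.catenoid}
For each closed disc $D$ and bounded set $B$ there is a constant $C\geq0$ with the following property. If $U\subset B$ is open, $u\in C^0(\ov U)$ is a solution in $U$, and $u\leq m$ on $\partial U\setminus D$, then $u\leq m+C$ on $\ov{U\setminus D}$.
\end{lemma}

\begin{proof}
Move the centre of $D$ to the origin. This changes $u$ by a fixed affine function, which is bounded on $B$. Let $\rho$ exceed the radius of $D$, and put $U_\rho=U\cap\{r>\rho\}$. By the Maximum Principle, $u+h_\rho$ attains its maximum over $\ov{U_\rho}$ on $\partial U_\rho$. It cannot do so on $U\cap\{r=\rho\}$, where its radial derivative is $+\infty$. So it does so on $\partial U\setminus D$, and
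\[
u\leq m+\sup_B r\sqrt{1+\tau^2r^2}\qquad\text{on }U_\rho.
\]
Now let $\rho$ decrease to the radius of $D$.
\end{proof}

\begin{theo}\label{T.bounded}
If $\Omega$ is a bounded non convex domain, the restriction to $\partial\Omega$ of some $\varphi\in C_c^\infty(\R^2)$ has no minimal extension.
\end{theo}

\begin{proof}
Take $V,p,D$ from Lemma \ref{L.concave}, and $C$ from Lemma \ref{L.catenoid} with $B=\Omega$. Choose $\varphi\in C_c^\infty(V)$ with $\varphi(p)>C$. A minimal extension $u$ would vanish on $\partial\Omega\setminus D$. Since $p\in\ov{\Omega\setminus D}$, this would give $u(p)\leq C$.
\end{proof}

On an unbounded domain we have no control of $u$ at infinity, so we look for a local obstruction.

\begin{theo}\label{T.unbounded}
The same conclusion holds for every non convex domain with $C^1$ boundary, bounded or not.
\end{theo}

\begin{proof}
By Lemma \ref{L.concave}, the $V$-concave points accumulate at some $p\in V\cap\partial\Omega$. Straighten the boundary there: let $F$ be a $C^1$ diffeomorphism from a neighbourhood of $\{|\zeta|\leq2\}$ into $V$, with $F(0)=p$ and $F^{-1}(\Omega)=\{\zeta_2>0\}$. Put
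\[
H=\{|\zeta|<2,\ \zeta_2>0\},\qquad S=F(H),\qquad \Gamma_s=F(\{|\zeta|=s,\ \zeta_2\geq0\}).
\]

\noindent{\bf Claim 1.} {\em There is $\Lambda$ such that, for every solution $u$ in $\Omega$, the truncation $\bar u=\max\{-1,\min\{u,1\}\}$ satisfies $\int_H|\nabla(\bar u\circ F)|\leq\Lambda$.}

\smallskip
Since $(P^2+Q^2)/W\geq\sqrt{P^2+Q^2}-1$, we have $T_u\cdot\nabla\bar u\geq|\nabla\bar u|-1-2|\tau||z|$ almost everywhere. Apply the divergence theorem to $\bar uT_u$ on $S_\varepsilon=F(H\cap\{\zeta_2>\varepsilon\})$. It bounds $\int_{S_\varepsilon}T_u\cdot\nabla\bar u$ by the length of $\partial S_\varepsilon$, which stays bounded as $\varepsilon\to0$. This proves Claim 1.

\smallskip
Fix $N$ with $2(N-1)>\Lambda$. Choose $V$-concave points $p_1,\dots,p_N$, in this order, on $F((-1,1)\times\{0\})$, with discs $D_i$. Let $C$ be a constant of Lemma \ref{L.catenoid} valid for $B=V$, all the $D_i$ and both parameters $\pm\tau$. Choose $\varphi\in C_c^\infty(\R^2)$ with $\varphi(p_i)=(-1)^i(C+2)$, and suppose that $u$ is a minimal extension of $\varphi$.

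\smallskip
\noindent{\bf Claim 2.} {\em For $1<s<2$, an arc in $S\cup\{p_i\}$ on which $(-1)^iu>1$ joins $p_i$ to $\Gamma_s$.}

\smallskip
Let $U$ be the component of $S\cap\{(-1)^iu>1\}$ containing the points of $S$ near $p_i$. Then $p_i\in\ov{U\setminus D_i}$. Suppose that $\ov U$ misses $\Gamma_2$. As $V\cap\partial\Omega\subset D_i$, the set $\partial U\setminus D_i$ then lies in $S$, so $(-1)^iu=1$ on it. Lemma \ref{L.catenoid} gives $C+2\leq C+1$, which is absurd. Hence $\ov U$ meets $\Gamma_2$, and Claim 2 follows.

\smallskip
Stop the $i$-th arc at its first point $q_i$ on $\Gamma_s$. Each arc separates the half disc bounded by $\Gamma_s$, and consecutive arcs are disjoint. Therefore $q_1,\dots,q_N$ lie in this order on $\Gamma_s$. Since $\bar u(q_i)=(-1)^i$, the variation of $\bar u$ along $\Gamma_s$ is at least $2(N-1)$. Integrating over $1<s<2$ contradicts Claim 1.
\end{proof}

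\section{Existence Results in $Nil_3(\tau)$}

\subsection{Solvability and Compactness}\label{S.compact}

We quote two results, both classical when $\tau=0$.

\begin{itemize}
\item[(I)] {\em On a bounded domain whose boundary is $C^3$ and has positive curvature, all continuous data have a minimal extension.} This is the case $H=0$ of a theorem of Al\'\i as, Dajczer and Rosenberg \cite[Theorem 1]{ADR}.

\item[(II)] {\em A locally uniformly bounded sequence of solutions has a subsequence converging in $C^2_{\rm loc}$ to a solution.} This is the usual consequence of the interior gradient estimate \cite[Theorem 3.6]{RST} and elliptic regularity \cite[Chapters 6 and 13]{GT}.
\end{itemize}

\subsection{Construction of Barriers}

Both barriers come from \eqref{key}. Put $\lambda=1+|\tau|$.

\begin{lemma}\label{L.scherk}
Let $L,d>0$. For all small $a>0$, the function
\[
w=\tau xy-\tfrac1a\log\sin\big(a(L-x)\big)-e^{-\lambda y}
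\]
satisfies $\D w<0$ on the rectangle $R=(L-\pi/a,L)\times(-d,d)$. It is bounded below on $R$ and tends to $+\infty$ on the two sides parallel to the $y$ axis.
\end{lemma}

\begin{proof}
Here $f'=\cot(a(L-x))$, so $f''=a(1+f'^2)$. Also $g'=\lambda e^{-\lambda y}$, so $g''+|\tau|g'=-g'$. From $f'=P-2\tau y$ we get $1+f'^2\leq\kappa(1+P^2)$, where $\kappa=2+8\tau^2d^2$. Thus \eqref{key} gives
\[
\D w\leq(1+P^2)\big[a\kappa(1+g'^2)-g'\big].
\]
For $|y|\leq d$, the values of $g'$ stay in a compact subset of $(0,\infty)$ that does not depend on $a$. So the bracket is negative for small $a$. The other assertions are evident.
\end{proof}

\begin{lemma}\label{L.boundary}
Let $0<\delta\leq1$ and $M>0$. There are $\sigma\in(0,\delta]$ and a smooth function $w\geq0$ on $[-\delta,\delta]\times[0,\sigma]$ such that $\D w<0$, $w(0,0)=0$, and $w\geq M$ on the three sides $x=\pm\delta$ and $y=\sigma$.
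\end{lemma}

\begin{proof}
Put $A=M/\delta^2$, $b=4A+\lambda$ and $\sigma=\min\{\delta,1/(2b\lambda)\}$. For $0<\varepsilon\leq\sigma$, let
\[
w=\tau xy+Ax^2+g(y),\qquad g(y)=\tfrac1b\log(1+y/\varepsilon).
\]
On $[0,\sigma]$ we have $g'\geq\lambda\geq1$ and $g''=-bg'^2$. Hence \eqref{key} gives
\[
\D w\leq(4A+|\tau|-b)\,g'^2<0.
\]
Moreover $w\geq Ax^2+(g(y)-|\tau|y)$, and both terms are non negative. The first equals $M$ at $x=\pm\delta$. The second exceeds $M$ at $y=\sigma$ once $\varepsilon$ is small.
\end{proof}

\subsection{Existence on Convex Domains}

The next theorem contains \cite[Theorems 4.1 and 4.3]{NST}. We leave aside $\Omega=\R^2$, where there are no data.

\begin{theo}\label{T.main}
Let $\Omega\neq\R^2$ be a convex domain, let $\varphi$ be piecewise continuous on $\partial\Omega$, and put $\ell(z)=\dist(z,\partial\Omega)$.
\begin{enumerate}
\item[{\rm(A)}] If $\Omega$ is not a half-plane, then $\varphi$ has a minimal extension. It is unique if $\Omega$ is bounded and $Z$ is finite.
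\item[{\rm(B)}] If $\Omega$ is a half-plane and $\varphi$ is bounded, then for each $c\in\R$ there is a minimal extension $u_c$ with $\inf\varphi\leq u_c-c\ell\leq\sup\varphi$. In particular, the $u_c$ are pairwise distinct.
\end{enumerate}
The boundary of each graph so obtained consists of the graph of $\varphi$ over $\partial\Omega\setminus Z$ and, over each point of $Z$, the vertical segment joining the one-sided limits.
\end{theo}

\begin{proof}
Uniqueness follows from the Maximum Principle with $E=Z$. For $p\in\partial\Omega$, let $I_p$ be the closed interval between the one-sided limits of $\varphi$ at $p$. Thus $I_p=\{\varphi(p)\}$ if $p\notin Z$.

\medskip
\noindent{\bf Step 1.} {\em Approximating solutions.}

For $z\in\Omega$, let $\Phi(z)$ be the mean of $\varphi$ with respect to the measure $(2\ell(z)-|z-q|)^+\,ds(q)$ on $\partial\Omega$, where $ds$ is arclength. For any $p\in\partial\Omega$, this mean involves only points within distance $3|z-p|$ of $p$. Hence:
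\begin{itemize}
\item[($*$)] $\Phi$ is continuous on $\Omega$ and bounded on bounded sets, and its limit values at each $p\in\partial\Omega$ lie in $I_p$.
\end{itemize}
In case (B), replace $\Phi$ by $\Phi+c\ell$. This preserves ($*$).

Choose bounded smooth domains $\Omega_n$, with $\ov{\Omega_n}\subset\Omega$ and boundary of positive curvature, such that each compact subset of $\Omega$ lies in $\Omega_n$ for large $n$. (Enclose a given compact set in a convex polygon $\{\max_j a_j<0\}$ relatively compact in $\Omega$, with $a_j$ affine, and take $\{\sum_je^{ka_j}<1\}$ for large $k$.) By (I), there is a solution $u_n$ on $\Omega_n$ with $u_n=\Phi$ on $\partial\Omega_n$.

\medskip
\noindent{\bf Step 2.} {\em For each bounded set $B$, the $u_n$ are uniformly bounded on $B\cap\ov{\Omega_n}$.}

In case (B), $\ell$ is affine on $\Omega$, so $c\ell$ is a solution. The Maximum Principle gives $\inf\varphi\leq u_n-c\ell\leq\sup\varphi$.

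In case (A), $\Omega$ has two distinct supporting lines, so it lies in a wedge or a strip. After a rotation,
\[
\Omega\subset\{|y|<\alpha x+\beta\},\qquad\alpha\geq0,\quad\beta>0.
\]
Given $L>0$, take $R$ and $w$ from Lemma \ref{L.scherk}, with $d=\alpha L+\beta$ and $\pi/a>2L$. The set $\ov{\Omega_n}$ misses the sides $y=\pm d$ of $R$. So at each boundary point of $\Omega_n\cap R$, either $u_n=\Phi$ or $w$ tends to $+\infty$. Therefore
\[
u_n\leq w+\sup_{\Omega\cap R}(\Phi-w)\qquad\text{on }\Omega_n\cap R.
\]
The supremum is finite by ($*$), and the right side is bounded on $\Omega\cap\{|x|\leq L/2\}$. Since $L$ is arbitrary, this proves the upper bound. The lower bound follows by changing signs.

By (II) and a diagonal argument, a subsequence of $(u_n)$ converges to a solution $u$ in $\Omega$. In case (B), $u$ satisfies the stated inequalities.

\medskip
\noindent{\bf Step 3.} {\em At each $p\in\partial\Omega$, we have $\liminf\Phi\leq\liminf u$ and $\limsup u\leq\limsup\Phi$.}

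It suffices to prove the second inequality. We may assume that $p=0$ and $\Omega\subset\{y>0\}$. Let $m>\limsup_{z\to0}\Phi$, and choose $\delta\in(0,1]$ so that $\Phi<m$ on $\Omega\cap[-\delta,\delta]^2$. By Step 2, there is $M>0$ such that $u_n\leq m+M$ on $\ov{\Omega_n}\cap[-\delta,\delta]^2$ for all $n$.

Take $\sigma$ and $w$ from Lemma \ref{L.boundary}, and put $R'=(-\delta,\delta)\times(0,\sigma)$. A boundary point of $\Omega_n\cap R'$ lies either on $\partial\Omega_n$, where $u_n<m$, or on a side where $w\geq M$. In both cases $u_n\leq m+w$ there, so this inequality holds throughout $\Omega_n\cap R'$. Passing to the limit gives $u\leq m+w$ on $\Omega\cap R'$. As $w(0,0)=0$, we conclude that $\limsup_{z\to0}u\leq m$.

\medskip
\noindent{\bf Step 4.} {\em The boundary of the graph.}

By Step 3 and ($*$), the limit values of $u$ at $p$ lie in $I_p$. Hence $u$ extends continuously to $\ov\Omega\setminus Z$ and equals $\varphi$ on $\partial\Omega\setminus Z$.

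Let $p\in Z$. Both endpoints of $I_p$ are limit values of $u$, because $u=\varphi$ on $\partial\Omega\setminus Z$ on either side of $p$. Every disc centred at $p$ meets $\Omega$ in a connected set, so all intermediate values are limit values too. The closure of the graph therefore meets the vertical line over $p$ exactly in $\{p\}\times I_p$.
\end{proof}

\subsection{Scherk Type Surfaces and Quadratic Growth}

The last two theorems follow by changing $\Phi$. The first is the existence part of \cite[Theorem 4.2]{NST}; for uniqueness, which we do not reprove, see \cite[Theorem 6.4]{DMN}. The second is \cite[Theorem 4.4]{NST}, and uses the same comparison with $\tau xy$ as that paper.

\begin{theo}\label{T.scherk}
Let $\Omega$ be a bounded convex domain, let $\gamma\subset\partial\Omega$ be a closed segment, and let $\varphi$ be continuous on $\Gamma=\ov{\partial\Omega\setminus\gamma}$. Some solution in $\Omega$ tends to $\varphi$ on $\partial\Omega\setminus\gamma$ and to $+\infty$ on the interior of $\gamma$.
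\end{theo}

\begin{proof}
Extend $\varphi$ continuously over $\gamma$, and add $\dist(z,\Gamma)/\dist(z,\gamma)$ to the function $\Phi$ of Step 1. The new $\Phi$ has the required boundary limits, is bounded below, and is bounded away from any neighbourhood of $\gamma$. In particular $u_n\geq\inf\Phi$.

Given $p\in\ov\Omega\setminus\gamma$, choose coordinates with $p=0$ and $\gamma\subset\{x>L\}$ for some $L>0$. The comparison in Step 2, with $d$ larger than the diameter of $\Omega$, bounds the $u_n$ above near $p$. So a subsequence converges to a solution. Each inequality of Step 3 uses only the corresponding one-sided bound on the $u_n$ near the point. The first thus holds on all of $\partial\Omega$, and the second on $\partial\Omega\setminus\gamma$.
\end{proof}

\begin{theo}\label{T.wedge}
Let $\tau\neq0$. In Theorem \ref{T.main}{\rm(A)}, suppose that $\varphi\geq0$ and that $\Omega$ contains an open wedge with vertex at the origin and angle at least $\pi/2$. Then $\varphi$ has a minimal extension $u$ with $\sup_{\Omega\cap\{|z|=r\}}u\geq|\tau|r^2/2$ for all $r>0$.
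\end{theo}

\begin{proof}
After a rotation, $\Omega$ contains the quadrant $G=\{x>0,\ \tau y>0\}$. Let $v=\tau xy$ on $G$ and $v=0$ elsewhere. Since $v$ is continuous and vanishes on $\partial\Omega$, the function $\Phi+v$ still satisfies ($*$). Run the proof of Theorem \ref{T.main} with it. The Maximum Principle gives $u_n\geq0$ on $\Omega_n$, and then $u_n\geq\tau xy$ on $\Omega_n\cap G$. Hence $u\geq\tau xy$ on $G$.
\end{proof}

\end{document}
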